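# Consistency forces exactness: The limits of inference with variational approximations in mixture models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Variational estimators maximize a lower bound on the log-likelihood, and are widely used when latent variables make the likelihood expensive to compute. Which variational families give consistent estimators has remained an open question. We answer it for models that contain at least one parameter at which the bound is exact, such as a zero variance component. Under moment conditions, and for an arbitrary variational family, the estimator is consistent throughout such a model if and only if it is a maximum likelihood estimator at every sample size. We also obtain a general formula for the asymptotic bias. As applications, we show that Gaussian variational estimation in logistic and probit mixed models is inconsistent at almost every parameter, and that enlarging a variational family can destroy consistency. When the family grows with the sample size, centered root-$n$ inference requires a variational gap of $o(n^{-1/2})$. A version of the main result holds for time series.

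## 1 Introduction

Scientists often describe dependence in their data through latent variables. The likelihood of such a model is an integral that may be too expensive to evaluate. Variational methods replace it with a tractable lower bound, and are now a standard way to fit mixed models (Ormerod and Wand, 2012) and deep generative models (Kingma and Welling, 2014).

To interpret the resulting estimates, one needs to know that they converge to the truth. Westling and McCormick (2019) identified their limit using profile $M$-estimation. They gave one model in which a loose bound yields a consistent estimator and another in which it does not. They then asked which variational families yield consistency, and whether consistency survives enlargement of the family. Behind these questions is the hope that a well-chosen approximation can avoid the likelihood and still support valid inference.

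In this paper we show that this hope fails in a broad class of models. Many mixture models contain a parameter at which the approximation is trivially exact: the random effects vanish, the loadings are zero, or the hidden states are independent. We prove that consistency propagates exactness from that one point to the entire model. Hence the only consistent variational estimator in such a model is maximum likelihood. The result assumes no particular form for the variational family, no uniqueness or differentiability of its optimizer, and no identifiability.

The rest of this section defines the estimators and reviews earlier work. Section 2 states the main results, and Section 3 illustrates them. Section 4 treats growing families and dependent data, and Section 5 is a discussion. Technical conditions and proofs are in the supplementary material.

### 1.1 Variational estimators

Let $X_1,\dots,X_n$ be independent draws from $P_\theta$, with density $p_\theta(x)=\int p_\theta(x,z)\,d\mu(z)>0$. Covariates are included in $x$. The parameter space $\Theta\subset\mathbb R^d$ is compact and convex with nonempty interior. We write $\ell_\theta=\log p_\theta$, $s_\theta=\nabla\ell_\theta$ and $I(\theta)=E_\theta[s_\theta s_\theta^T]$. A variational family $\mathcal Q$ gives the profiled criterion
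$$m_\theta(x)=\sup_{q\in\mathcal Q}\int q(z)\log\frac{p_\theta(x,z)}{q(z)}\,d\mu(z).$$
The variational estimator $\hat\theta_n$ is a measurable maximizer of $\sum_i m_\theta(X_i)$.

The only structural property we use is that the *gap*
$$G_\theta(x)=\ell_\theta(x)-m_\theta(x)$$
is nonnegative. Our theorems therefore apply to any lower bound $m$, including importance weighted bounds (Burda et al., 2016). We put $g(\theta)=E_\theta G_\theta$ and call $\theta$ *exact* if $g(\theta)=0$.

Let $K(\theta,\eta)=E_\theta[\ell_\theta-\ell_\eta]$ and $h^2(\theta,\eta)=\int(\sqrt{p_\theta}-\sqrt{p_\eta})^2$. We call $\hat\theta_n$ *consistent at* $\theta$ if $h(\theta,\hat\theta_n)\to0$ in $P_\theta$-probability. In identifiable models this is ordinary consistency. Finally, define
$$J(\theta,\eta)=K(\theta,\eta)+E_\theta G_\eta,\qquad \Phi(\theta)=\min_{\eta\in\Theta}J(\theta,\eta).$$
The set $\bar\Theta(\theta)$ of minimizers contains the possible limits of $\hat\theta_n$ under $P_\theta$. The smallest limiting error is $b(\theta)=\min_{\eta\in\bar\Theta(\theta)}h(\theta,\eta)$.

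Positive results for variational estimators mostly concern regimes in which the approximation improves with the sample size. Examples are Poisson mixed models with growing clusters (Hall et al., 2011), stochastic block models (Bickel et al., 2013), and importance weighting with a growing number of draws (Chérief-Abdellatif et al., 2025). Inconsistency has been shown in particular state space models (Wang and Titterington, 2004) and autoencoders (Yacoby et al., 2020). Turner and Sahani (2011) explained that estimates are drawn toward parameters where the bound is tight, so that bias depends on how the gap varies. That observation is the intuition behind our work.

Two more recent papers are closest to ours. Frazier et al. (2021) prove that a vanishing average gap at the truth is sufficient for consistency in state space models. They also describe it as required, but their general lemmas do not establish this. Some further hypothesis is needed, since the consistent example of Westling and McCormick has a constant positive gap. Balke et al. (2026) expand the bias in terms of derivatives of a smooth gap and remove it by indirect inference. To our knowledge, no earlier result shows, for general models and families, that the gap must vanish or bounds the bias from below by the size of the gap.

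## 2 Consistency and the variational gap

### 2.1 Consistency

Our main result is the following.

**Theorem 1.** *Suppose that conditions (A1)–(A2) hold and that $\Theta$ contains an exact point. The following are equivalent.*

*(i) $\hat\theta_n$ is consistent on a dense subset of $\Theta$.*

*(ii) $\hat\theta_n$ is consistent at every $\theta\in\Theta$.*

*(iii) For every $\theta\in\Theta$ there is an exact $\eta$ with $P_\eta=P_\theta$.*

*(iv) For every $n$, $\hat\theta_n$ almost surely maximizes the likelihood.*

*If these fail, then $\{b>0\}$ is a nonempty relatively open set on which $P_\theta\{h(\theta,\hat\theta_n)>b(\theta)/2\}\to1$. This set meets every segment joining an exact point to a point where $\Phi>0$.*

Condition (A1) requires a continuous criterion and a continuously differentiable log-likelihood whose score has a square-integrable envelope. Condition (A2) requires either bounded scores and an integrable gap, or sub-exponential scores and a gap with bounded second moments. The supplement shows that the moment condition on the gap cannot simply be dropped. Since identifiability is not required, the parameters of an amortized encoder may be included in $\theta$.

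The idea is simplest when everything is smooth. Consistency gives $E_\theta\nabla G_\theta=0$. This does not make $g$ constant, because the distribution of the data also changes with $\theta$. It gives instead
$$\nabla g(\theta)=E_\theta[G_\theta s_\theta].$$
Since $G_\theta\ge0$, a bounded score makes the right side at most a multiple of $g(\theta)$ in norm. Such a function cannot move away from zero.

The proof makes this quantitative without differentiating $G$. If $\|s_\theta\|\le S$, then along any segment $(\theta_t)_{0\le t\le1}$ of length $D$,
$$\Phi(\theta_1)\le e^{SD}\Big\{\Phi(\theta_0)+2SD\int_0^1b(\theta_t)\,dt\Big\}.\tag{1}$$
This inequality does not require an exact point.

### 2.2 Asymptotic bias and individual parameters

A scientist may care about a single regression coefficient and tolerate bias elsewhere. The next result gives the direction of the bias and shows when this weaker goal also fails.

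**Theorem 2.** *Suppose that (A1)–(A2) and (B1) hold, and that (B2) holds on a set $\Theta_0\subseteq\Theta$.*

*(a) There is a constant $C$ such that, for almost every $\theta\in\Theta_0$ and every $\bar\theta\in\bar\Theta(\theta)$,*
$$\big\|\bar\theta-\theta+I(\theta)^{-1}\nabla\Phi(\theta)\big\|\le C\,\Phi(\theta).$$

*(b) Let $\tau:\Theta\to\mathbb R$ be twice continuously differentiable. Let $\gamma:[0,\epsilon]\to\Theta_0$ solve $\gamma'=\pm I(\gamma)^{-1}\nabla\tau(\gamma)$, with $\gamma(0)$ exact and $\Phi(\gamma(\epsilon))>0$. Then $\tau(\hat\theta_n)$ is inconsistent for $\tau(\theta)$ throughout a relative neighborhood of some point of $\gamma$.*

Condition (B1) bounds two derivatives of the log-likelihood. Condition (B2) requires nonsingular information and quadratic growth of $K$. Neither involves the variational family. By part (b), consistency for one parameter propagates exactness along the least favorable curves for that parameter.

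### 2.3 Inconsistency at almost every parameter

For analytic criteria the conclusion is stronger, and it covers algorithms that find only a local optimum. In this subsection, $\Theta$ is instead an open connected set.

**Theorem 3.** *Suppose that (C1)–(C2) hold. Then either every $\theta$ is exact, or $E_\theta\nabla m_\theta\ne0$ outside a relatively closed set of Lebesgue measure zero. Each $\theta$ with $E_\theta\nabla m_\theta\ne0$ has a neighborhood that, with $P_\theta$-probability tending to one, contains no stationary point of the sample criterion.*

Condition (C1) is analyticity of $\ell$ and $m$, uniformly in $x$. Condition (C2) says that $g$ tends to zero along a segment on which the score is bounded. The exact point may thus lie on the boundary.

## 3 Illustrations of the general theory

### 3.1 Gaussian latent variables

We first show that the conditions of Theorem 1 can be checked for all variational families at once.

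**Proposition 1.** *Let $Z$ be a standard normal vector. Suppose that $\log p_\theta(x\mid z)$ is bounded above and continuously differentiable in $\theta$, that*
$$|\log p_\theta(x\mid z)|+\|\nabla\log p_\theta(x\mid z)\|\le C(1+\|x\|^2+\|z\|^2),$$
*and that $\sup_\theta E_\theta e^{\|X\|^2/C}<\infty$. Then (A1)–(A2) hold for every family $\mathcal Q$ that contains the law of $Z$. Any $\theta$ at which $p_\theta(x\mid z)$ does not depend on $z$ is exact.*

This covers logistic mixed and item response models with bounded covariates. It also covers autoencoders with Gaussian noise of fixed variance, provided that the decoder and its parameter gradient are continuous and grow at most linearly in $z$. If such an autoencoder class contains a constant decoder, then it recovers every distribution in the class only if each one has a decoder whose posteriors the family matches with zero gap.

### 3.2 Binary mixed models

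Consider clusters of $N$ conditionally independent binary responses with
$$P(Y_j=1\mid W,Z)=\Lambda(w_j^T\beta+u_j^TZ),\qquad Z\sim N(0,\Sigma).$$
The covariates $W=(w_j,u_j)_{j\le N}$ are independent of $Z$ and lie in a compact set on which every $u_j\neq0$.

**Proposition 2.** *(a) Let $\Lambda$ be the logistic or standard normal distribution function. Let $\mathcal Q$ consist of all Gaussian distributions, or of all independent Gaussian distributions. For almost every $(\beta,\Sigma)$ with $\Sigma$ positive definite, no sequence of stationary points of the variational criterion converges in probability to $(\beta,\Sigma)$.*

*(b) Consider the logistic random intercept model with Gaussian $\mathcal Q$, $N\ge2$, and $E\sum_jw_jw_j^T$ nonsingular. Let $(\beta,\sigma^2)$ range over $\mathcal B\times[0,\sigma^2_{\max}]$, where $\mathcal B$ is a box. For each coordinate $k$ and almost every $\beta_*\in\mathcal B$, the point $(\beta_*,0)$ lies in the closure of an open set on which $\hat\beta_k$ is inconsistent.*

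Part (a) holds for every cluster size and every dimension of the random effect. Westling and McCormick could examine models of this kind only numerically. In their random intercept simulation the fixed effects appeared consistent. Part (b) shows that no fixed effect is consistent throughout such a model, although its bias may be small.

### 3.3 Enlarging a consistent family

When there is an exact point, statement (iii) of Theorem 1 passes to every larger family. Enlargement therefore preserves consistency throughout the model, as long as (A1) continues to hold. Without an exact point, this is false.

Consider the first example of Westling and McCormick. Here $Z\sim\mathrm{Exp}(\beta)$, and a cluster consists of $p$ independent $\mathrm{Exp}(Z)$ variables. They showed that the log-normal family is consistent and efficient.

**Proposition 3.** *Let $\Theta\subset(0,\infty)$ be a compact interval. Add the distributions $\mathrm{Gamma}(p+1,r)$, $r\ge1$, to the log-normal family. The resulting estimator is inconsistent at every interior point $\beta<1$.*

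## 4 Growing families and dependent data

### 4.1 How tight must the bound be?

A natural response to Theorem 1 is to improve the approximation as data accumulate. We now let $m$, and hence $G$, $g$ and $J$, depend on $n$. Define
$$R_n(\theta)=E_\theta J(\theta,\hat\theta_n),\qquad \Delta_n(\theta)=\|E_\theta\hat\theta_n-\theta\|.$$
The quantity $R_n$ is an upper bound on the expected gap of the fitted model at a new observation.

**Theorem 4.** *Suppose that (A1) and (B1)–(B3) hold with $\Theta_0=\Theta$.*

*(a) There is a constant $C$ such that, for every $n\ge2$ and every segment $(\theta_t)_{0\le t\le1}$ in $\Theta$,*
$$R_n(\theta_1)\le C\Big\{g(\theta_0)+\int_0^1\Delta_n(\theta_t)\,dt+\frac{\log n}{n}\Big\}.$$

*(b) Suppose that $\inf_\theta g(\theta)=o(n^{-1/2})$ and that $\sqrt n(\hat\theta_n-\theta)$ is bounded in $P_\theta$-probability uniformly in $\theta$. If it converges in distribution to a law with mean zero for almost every $\theta$, then*
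$$\sup_{\theta\in\Theta}R_n(\theta)=o(n^{-1/2}).$$

Condition (B3) requires the gap to be bounded and Lipschitz in $\theta$, uniformly in $n$. Part (a) is a finite-sample lower bound on bias. By part (b), the centered normal limit that underlies Wald intervals requires a gap of $o(n^{-1/2})$, however the bound is constructed. A corresponding threshold is known for simulated likelihood (Lee, 1995).

The rate cannot be improved. Multiplying a fixed smooth gap by any sequence that is $o(n^{-1/2})$ leaves the estimator asymptotically equivalent to maximum likelihood.

### 4.2 Time series

Now let $X_1,\dots,X_n$ be a stationary series on a finite alphabet. Let $\hat\theta_n$ maximize a criterion $\mathcal L_n(\theta)\le\log p_\theta(X_1,\dots,X_n)$. We call $\theta$ exact if the difference between the two sides is $o_{P_\theta}(n)$. Consistency now means that the Kullback–Leibler rate from $P_\theta$ to $P_{\hat\theta_n}$ tends to zero in probability.

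**Theorem 5.** *Suppose that (D1)–(D2) hold and that $\Theta$ contains an exact point. Then $\hat\theta_n$ is consistent on a dense subset of $\Theta$ if and only if there is a constant $C$ such that*
$$\max_\theta\log p_\theta(x_1,\dots,x_n)-\max_\theta\mathcal L_n(\theta)\le C$$
*for all $n$ and all data. In that case it is consistent everywhere.*

The conditions say that the likelihood and the criterion forget the distant past exponentially fast. They hold for finite hidden Markov models with positive transition and emission probabilities (Baum and Petrie, 1966), fitted with a continuously parametrized product encoder that reads a fixed window of observations. In this setting Theorem 5 establishes a strong form of the necessity suggested by Frazier et al. (2021): the total gap must stay bounded.

## 5 Discussion

We have shown that one exact parameter is enough to rule out consistent estimation by an inexact lower bound. The cause is the one-sidedness of the approximation. In these models, a sandwich covariance cannot restore coverage, because the intervals are centered at the wrong value. One must either tighten the bound, as quantified by Theorem 4, or change the estimator, for example by the simulation-based corrections of Kuk (1995) and Balke et al. (2026).

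Our results have limits. Without an exact point, (1) gives a necessary condition for consistency but no characterization. The open set in Theorem 1 need not have full measure: the family in Proposition 3 is exact for $\beta\ge1$. Theorem 4 assumes bounded scores and a fixed model, so it does not cover growing clusters. Theorem 5 assumes forgetting, which may fail for fully optimized mean-field bounds under strong dependence. We do not treat spatial or network data.

# Supplementary Material

## A Proof of theorems

Throughout, $C$ is a finite constant that may change from line to line, and all functions of $x$ are measurable.

### A.1 Consistency

We use the following conditions.

**(A1)** For every $x$, $m_\theta(x)$ is finite and continuous in $\theta$, and $\ell_\theta(x)$ is continuously differentiable. Also, $\sup_\theta E_\theta\sup_\eta\|s_\eta\|^2<\infty$.

**(A2)** For some $S>0$, one of the following holds:

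- (a) $\|s_\theta(x)\|\le S$ for all $\theta,x$, and $g(\eta)<\infty$ for some $\eta$.
- (b) $\sup_\theta E_\theta e^{\|s_\theta\|/S}<\infty$ and $\sup_{\theta,\eta}E_\theta G_\eta^2<\infty$.

In case (a) likelihood ratios are bounded, so $J(\cdot,\eta)$ is finite everywhere or nowhere. In case (b) it is always finite.

**Lemma 1.** *Under (A1)–(A2), the following hold.*

*(a) When finite, $J(\cdot,\eta)$ is continuously differentiable, with $\nabla_\theta J(\theta,\eta)=E_\theta[(\ell_\theta-m_\eta)s_\theta]$. The function $\Phi$ is Lipschitz.*

*(b) The sets $\bar\Theta(\theta)$ are nonempty and have a closed graph. The distance from $\hat\theta_n$ to $\bar\Theta(\theta)$ tends to zero in $P_\theta$-probability.*

*(c) For any $C^1$ curve $\gamma$ in $\Theta$, almost every $t$, and every $\eta\in\bar\Theta(\gamma(t))$,*
$$(\Phi\circ\gamma)'(t)=\gamma'(t)^T\nabla_\theta J(\gamma(t),\eta).$$

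*Proof.* (a) Put $f=\ell_\theta-m_\eta$. Then
$$|f-G_\eta|\le\operatorname{diam}(\Theta)\sup_\zeta\|s_\zeta\|.$$
The derivative of $fp_\theta$ in $\theta$ is $(f+1)s_\theta p_\theta$. Under (A2a) it is dominated by $C(1+G_\eta)p_\eta$. Under (A2b), Hölder's inequality bounds $(f+1)s_\theta$ in $L^{3/2}(P_\theta)$, uniformly in $\theta$ and $\eta$.

In either case Fubini's theorem allows us to integrate this derivative along segments. Its integral over $x$ is continuous in $\theta$, by dominated convergence in case (a), and by Scheffé's lemma and uniform integrability in case (b). The same reasoning applied to $p_\theta$ gives $E_\theta s_\theta=0$. This proves the gradient formula.

In both cases $\|\nabla_\theta J\|\le C(1+J)$. Hence the finite functions $\log\{1+J(\cdot,\eta)\}$ share a Lipschitz constant. Their infimum is Lipschitz, and so is $\Phi$.

(b) By Fatou's lemma $J(\theta,\cdot)$ is lower semicontinuous. The common Lipschitz constant makes $J$ jointly lower semicontinuous. Thus the minimum is attained and the graph $\{(\theta,\eta):J(\theta,\eta)\le\Phi(\theta)\}$ is closed.

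Wald's theorem (van der Vaart, 1998, Theorem 5.14) states that, on a compact space, maximizers of the sample mean of a continuous criterion with an integrable upper envelope approach the set of population maximizers in probability. We apply it to $\eta\mapsto m_\eta-\ell_\theta$.

(c) This is the usual envelope argument. The function $J(\gamma(\cdot),\eta)-\Phi(\gamma(\cdot))$ is nonnegative and vanishes at $t$. Its derivative is therefore zero if $t$ is an interior point at which $\Phi\circ\gamma$ is differentiable. ∎

The next lemma is where the sign of the gap is used. Let
$$r=(p_\eta/p_\theta)^{1/2},\qquad B(\theta,\eta)=2E_\theta[(r-1)s_\theta].$$
By the Cauchy–Schwarz inequality, $\|B\|\le2(E_\theta\|s_\theta\|^2)^{1/2}h(\theta,\eta)$.

**Lemma 2.** *Under (A1)–(A2), whenever $J(\theta,\eta)$ is finite,*
$$\|\nabla_\theta J(\theta,\eta)+B(\theta,\eta)\|\le\omega(J(\theta,\eta)).$$
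*Here $\omega(u)=Su$ under (A2a), and $\omega(u)=Cu\log(e+1/u)$ with $\omega(0)=0$ under (A2b).*

*Proof.* Write
$$\ell_\theta-m_\eta=-2(r-1)+V,\qquad V=2(r-1-\log r)+G_\eta\ge0.$$
Then $\nabla_\theta J+B=E_\theta[Vs_\theta]$ and $E_\theta V=J-h^2\le J$. This proves the claim under (A2a), and also when $J=0$.

Under (A2b), $E_\theta V^2\le C$, because $E_\theta(r-1)^2\le2$ and $\ell_\theta-m_\eta$ is bounded in $L^2(P_\theta)$. For $\lambda>0$, two applications of Cauchy–Schwarz give
$$E_\theta[V\|s_\theta\|]\le\lambda J+(E_\theta V^2)^{1/2}(E_\theta\|s_\theta\|^4)^{1/4}P_\theta(\|s_\theta\|>\lambda)^{1/4}\le\lambda J+Ce^{-\lambda/(4S)}.$$
Take $\lambda=4S\log(e+1/J)$. ∎

We use Osgood's uniqueness criterion in the following form. If $\varphi\ge0$ is Lipschitz on $[0,1]$, $\varphi(0)=0$, and $\varphi'\le C\varphi\log(e+1/\varphi)$ almost everywhere, then $\varphi\equiv0$. It holds because $\int_0^1du/\{u\log(e+1/u)\}=\infty$.

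*Proof of Theorem 1.* The distance $h$ is continuous and $\bar\Theta$ has a closed graph. Hence $b$ is lower semicontinuous, and $\{b>0\}$ is relatively open. On this set, Lemma 1(b) gives $P_\theta\{h(\theta,\hat\theta_n)>b(\theta)/2\}\to1$.

Along a segment of length $D$, put $\varphi(t)=\Phi(\theta_t)$. In Lemma 1(c), choose an $\eta$ attaining $b(\theta_t)$. Lemma 2 then gives
$$|\varphi'(t)|\le D\{Cb(\theta_t)+\omega(\varphi(t))\}\quad\text{for almost every }t.$$
Under (A2a) we may take $C=2S$, and Grönwall's inequality gives (1). In general, if $\theta_0$ is exact and $b$ vanishes on the segment, then Osgood's criterion gives $\Phi(\theta_1)=0$. This proves the assertion about segments.

Statement (iii) is equivalent to $\Phi\equiv0$, since both terms of $J$ are nonnegative and the $P_\theta$ share their null sets. If (iii) fails, then $\{b>0\}$ is nonempty and open, so (i) fails. Thus (i) implies (iii).

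Suppose (iii) holds. Take a dense sequence $\theta_k$ and exact points $\eta_k$ with $P_{\eta_k}=P_{\theta_k}$. Outside a single null set, $m_{\eta_k}(x)=\ell_{\theta_k}(x)$ for all $k$. Hence, almost surely,
$$\sum_i\ell_{\hat\theta_n}(X_i)\ge\sum_im_{\hat\theta_n}(X_i)\ge\sup_k\sum_i\ell_{\theta_k}(X_i)=\max_\theta\sum_i\ell_\theta(X_i).$$
This is (iv). Lemma 1(b) with $m=\ell$ shows that (iv) implies (ii), and (ii) implies (i). ∎

**The moment condition on the gap.** Let $X\sim N(\theta,1)$ with $\theta\in[0,1]$. Set $G_0=0$, and for $\eta>0$ set
$$G_\eta(x)=g(\eta)\exp\{\eta^{-2}(x-\eta)-\eta^{-4}/2\},\qquad g(\eta)=e^{-1/\eta}/5.$$
Condition (A1) holds and the score is Gaussian. Concavity of $\log g$ gives $E_\theta G_\eta=g(\eta)e^{(\theta-\eta)/\eta^2}\ge g(\theta)$ for $\eta>0$. Also $J(\theta,0)=\theta^2/2>g(\theta)$ for $\theta>0$. Thus $\bar\Theta(\theta)=\{\theta\}$ everywhere. The maximizer of this lower bound is consistent, although only $\theta=0$ is exact.

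### A.2 Asymptotic bias

**(B1)** The function $\ell_\theta(x)$ is twice continuously differentiable in $\theta$. Both derivatives are bounded in norm by $S$, uniformly in $\theta$ and $x$.

**(B2)** There is $c>0$ such that, for $\theta\in\Theta_0$ and $\eta\in\Theta$, $K(\theta,\eta)\ge c\|\eta-\theta\|^2$ and the eigenvalues of $I(\theta)$ are at least $c$.

*Proof of Theorem 2.* Conditions (A2) and (B1) imply (A2a). By (B1), $r-1=\frac12s_\theta^T(\eta-\theta)+O(\|\eta-\theta\|^2)$ uniformly. Hence $B=I(\theta)(\eta-\theta)+O(\|\eta-\theta\|^2)$. By (B2), $\|\eta-\theta\|^2\le J(\theta,\eta)/c$. Lemma 2 therefore gives
$$\|\nabla_\theta J(\theta,\eta)+I(\theta)(\eta-\theta)\|\le CJ(\theta,\eta),\qquad\theta\in\Theta_0.\tag{2}$$
By Rademacher's theorem $\Phi$ is differentiable almost everywhere. At interior points of differentiability, the envelope argument gives $\nabla\Phi(\theta)=\nabla_\theta J(\theta,\bar\theta)$. This proves (a).

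For (b), the function $b_\tau(\theta)=\min_{\eta\in\bar\Theta(\theta)}|\tau(\eta)-\tau(\theta)|$ is lower semicontinuous, and $\tau(\hat\theta_n)$ is inconsistent wherever it is positive. Suppose it vanishes on $\gamma$. At $\theta=\gamma(t)$ choose $\eta\in\bar\Theta(\theta)$ with $\tau(\eta)=\tau(\theta)$. Taylor's theorem gives
$$|\nabla\tau(\theta)^T(\eta-\theta)|\le C\|\eta-\theta\|^2\le C\Phi(\theta).$$
By Lemma 1(c) and (2), $|(\Phi\circ\gamma)'|\le C\,\Phi\circ\gamma$ almost everywhere. Then $\Phi(\gamma(\epsilon))=0$, a contradiction. ∎

### A.3 Analytic criteria

**(C1)** Each point of $\Theta$ has a complex neighborhood to which $\ell_\theta(x)$ and $m_\theta(x)$ extend holomorphically for all $x$, with a bound that is uniform in $x$.

**(C2)** There is a half-open segment $(\theta_t)_{0<t\le1}$ in $\Theta$ such that $\sup_{t,x}|\partial_t\ell_{\theta_t}(x)|<\infty$ and $g(\theta_t)\to0$ as $t\to0$.

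*Proof of Theorem 3.* By (C1) and Cauchy's estimates, all derivatives of $\ell$ and $m$ are locally bounded uniformly in $x$, and $F(\theta)=E_\theta\nabla m_\theta$ is real analytic. Its zero set is therefore closed and null unless $F\equiv0$.

If $F\equiv0$, then $E_\theta\nabla G_\theta=0$, so $\nabla g=E_\theta[G_\theta s_\theta]$. On the segment in (C2), Grönwall's inequality gives $g(\theta_1)\le Cg(\theta_t)\to0$. Locally $\|\nabla g\|\le Cg$, so the nonempty closed set $\{g=0\}$ is also open. By connectedness it is all of $\Theta$.

If $F(\theta)\neq0$, the average sample gradient at $\theta$ converges to $F(\theta)$. The local bound on the Hessian of $m$ keeps it away from zero on a fixed neighborhood, with probability tending to one. ∎

### A.4 Growing families

**(B3)** There is $L<\infty$, not depending on $n$, such that $G_\theta(x)\le L$ and $|G_\theta(x)-G_\eta(x)|\le L\|\theta-\eta\|$ for all $\theta,\eta,x$.

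*Proof of Theorem 4(a).* Fix $\theta$. Write $P=P_\theta$, let $\mathbb P_n$ be the empirical measure, and put $f_\eta=\ell_\theta-m_\eta$. Define
$$A=\min_\eta\mathbb P_nf_\eta,\qquad \Psi(\theta)=E_\theta A.$$
Then $\Psi\le\Phi\le g$.

*Step 1: comparison of $\Psi$ and $R_n$.* The functions $f_\eta$ are uniformly bounded and Lipschitz in $\eta$. Moreover,
$$Pf_\eta^2\le2S^2\|\eta-\theta\|^2+2L\,PG_\eta\le C\,Pf_\eta.$$
For a small constant $\lambda>0$ it follows that
$$Pe^{-\lambda f_\eta}\le1-\lambda Pf_\eta+\lambda^2Pf_\eta^2\le e^{-\lambda Pf_\eta/2}.$$
Thus $E_\theta\exp\{n\lambda(Pf_\eta/2-\mathbb P_nf_\eta)\}\le1$. Sum this over a $1/n$-net of $\Theta$ with at most $Cn^d$ points and apply Jensen's inequality. This gives
$$E_\theta\sup_\eta(Pf_\eta/2-\mathbb P_nf_\eta)\le\epsilon_n:=C\frac{\log n}{n}.$$
Taking $\eta=\hat\theta_n$, we obtain
$$R_n/2\le\Psi+\epsilon_n.\tag{3}$$

*Step 2: the gradient of $\Psi$.* With the statistic $A$ held fixed, $\Psi(\theta')=K(\theta',\theta)+E_{\theta'}A$. The first term has zero gradient at $\theta'=\theta$. So for a unit vector $v$,
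$$v^T\nabla\Psi(\theta)=\sum_iE_\theta[A\,v^Ts_\theta(X_i)].$$

Draw $X'$ independently from the probability density $(1+v^Ts_\theta/S)p_\theta$. Let $A^{(i)}$ be $A$ computed with $X_i$ replaced by $X'$. The $i$th summand above equals $S\,E[A^{(i)}-A]$. Using the original $\hat\theta_n$ as a candidate in the new minimum gives
$$A^{(i)}-A\le n^{-1}\{f_{\hat\theta_n}(X')-f_{\hat\theta_n}(X_i)\}.$$
Summing over $i$ and taking expectations,
$$v^T\nabla\Psi(\theta)\le E_\theta\big[v^T\nabla_\theta J(\theta,\eta)|_{\eta=\hat\theta_n}\big]+S(R_n-\Psi).$$
By (2), the first term is at most $C(\Delta_n+R_n)$.

Put $U=\Psi+2\epsilon_n$. By (3), $U\ge R_n/2+\epsilon_n$ and $-\Psi\le\epsilon_n$. Since $v$ was arbitrary,
$$\|\nabla U\|\le C(\Delta_n+U).\tag{4}$$
Grönwall's inequality and $U(\theta_0)\le g(\theta_0)+2\epsilon_n$ complete the proof. ∎

*Proof of Theorem 4(b).* The main task is to pass from tightness to uniform integrability. We use the maximal inequality
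$$E_\theta\sup_{\|\eta-\eta_0\|\le\rho}|(\mathbb P_n-P)(m_\eta-m_{\eta_0})|^2\le C\rho^2/n.\tag{5}$$
This is Theorem 2.14.1 of van der Vaart and Wellner (1996), applied to a class with envelope $(S+L)\rho$ and covering numbers at most $(3/\varepsilon)^d$ at relative radius $\varepsilon$.

*Step 1: an approximate Lipschitz bound for $\Phi$.* Choose $M\ge1$ such that $P_\theta(\|\hat\theta_n-\theta\|\le M/\sqrt n)\ge1/2$ for all $\theta$ and large $n$. Put
$$a=n^{-1/2}+\sup_\theta\sup_{\eta\in\bar\Theta(\theta)}\|\eta-\theta\|,\qquad\delta=(a\,n^{-1/2})^{1/2}\ge n^{-1/2}.$$
Fix $\theta$ and $\bar\theta\in\bar\Theta(\theta)$. By the definition of $\hat\theta_n$,
$$J(\theta,\hat\theta_n)-\Phi(\theta)\le(\mathbb P_n-P)(m_{\hat\theta_n}-m_{\bar\theta}).\tag{6}$$
Apply (5) with $\eta_0=\bar\theta$ and $\rho=(M+1)a$. The supremum of the absolute value is at most $C\delta^2$ with probability at least $3/4$. This event intersects $\{\|\hat\theta_n-\theta\|\le M/\sqrt n\}$. Hence some $\eta$ satisfies $\|\eta-\theta\|\le M\delta$ and $E_\theta G_\eta\le\Phi(\theta)+C\delta^2$.

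By (B1), $K(\theta',\eta)\le S\|\theta'-\eta\|^2/2$ and $p_{\theta'}\le e^{S\|\theta'-\theta\|}p_\theta$. Using $\eta$ as a candidate at $\theta'$ gives
$$\Phi(\theta')\le e^{S\|\theta'-\theta\|}\Phi(\theta)+C\delta^2\qquad\text{if }\|\theta'-\theta\|\le\delta.$$
Iterating along a segment of any length $D$ yields $\Phi(\theta')\le e^{SD}\{\Phi(\theta)+C\delta(D+\delta)\}$. Since $\inf\Phi\le\delta$ for large $n$, we conclude that
$$\sup\Phi\le C\delta,\qquad|\Phi(\theta')-\Phi(\theta)|\le C\delta(\|\theta'-\theta\|+\delta).$$

*Step 2: uniform integrability.* For every $\eta$ we have $E_\theta G_\eta\ge e^{-S\|\eta-\theta\|}g(\eta)\ge e^{-S\|\eta-\theta\|}\Phi(\eta)$. Step 1 and (B2) now give
$$J(\theta,\eta)-\Phi(\theta)\ge c\|\eta-\theta\|^2-C\delta(\|\eta-\theta\|+\delta)\ge\frac c2\|\eta-\theta\|^2-C\delta^2.$$
Taking $\eta\in\bar\Theta(\theta)$ shows that $a\le C\delta$. By the definition of $\delta$, both $a$ and $\delta$ are then $O(n^{-1/2})$. Consequently
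$$J(\theta,\eta)-\Phi(\theta)\ge\frac c4\|\eta-\bar\theta\|^2-\frac Cn.$$
For large $t$ and $j\ge0$, this bound, (5), (6) and Chebyshev's inequality give
$$P_\theta\big(2^jt\le\sqrt n\|\hat\theta_n-\bar\theta\|<2^{j+1}t\big)\le C4^{-j}t^{-2}.$$
Summing over $j$ shows that $\sqrt n(\hat\theta_n-\theta)$ is uniformly integrable over $\theta$ and $n$. Thus $\sqrt n\Delta_n$ is bounded and tends to zero almost everywhere.

*Step 3: conclusion.* The functions $u_n=\sqrt nU$ are uniformly bounded, because $U\le\Phi+2\epsilon_n$. They are equi-Lipschitz by (4), and $\inf u_n\to0$. Let $u\ge0$ be any uniform subsequential limit. It vanishes somewhere.

The gradients of $u_n$ converge weakly along the subsequence, and $\sqrt n\Delta_n\to0$ in $L^1(\Theta)$. Hence (4) gives $\|\nabla u\|\le Cu$ almost everywhere. For each $\varepsilon>0$, the function $\log(u+\varepsilon)$ is then $C$-Lipschitz on the convex set $\Theta$. This forces $u\equiv0$. By the Arzelà–Ascoli theorem $u_n\to0$ uniformly, and $R_n\le2U$ completes the proof. ∎

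### A.5 Time series

Write $x=(x_0,x_{-1},\dots)$ for an infinite past, and let $T$ delete its first coordinate. Fix $\alpha\in(0,1)$. Let $\operatorname{var}_kf$ be the largest change in $f$ between pasts that agree in their first $k$ coordinates. Put
$$\|f\|_\alpha=\|f\|_\infty+\sup_k\alpha^{-k}\operatorname{var}_kf.$$

**(D1)** The function $\ell_\theta(x)=\log P_\theta(x_0\mid x_{-1},x_{-2},\dots)$ has finite norm, and $\theta\mapsto\ell_\theta$ is Lipschitz for $\|\cdot\|_\alpha$.

**(D2)** The criterion $\mathcal L_n$ is continuous in $\theta$. There are functions $m_\theta$, bounded for $\|\cdot\|_\alpha$ and continuous in $\theta$ for $\|\cdot\|_\infty$, such that
$$\Big|\mathcal L_n(\theta)-\sum_{i=1}^nm_\theta(x_i,x_{i-1},\dots)\Big|\le C$$
for all $n$, all $\theta$, all data, and all extensions of the data into the past.

By (D1), the log-likelihood satisfies the same approximation with $\ell_\theta$ in place of $m_\theta$. We define $G$, $K$, $J$ and $\Phi$ as before, so that $K$ is the Kullback–Leibler rate.

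Let $\mathcal A_\theta f(x)=\sum_ye^{\ell_\theta(yx)}f(yx)$, where $yx$ is $x$ with the letter $y$ prepended. The Ruelle–Perron–Frobenius theorem (Parry and Pollicott, 1990, Theorem 2.2) gives ergodicity of $P_\theta$ and, for some $\kappa<1$,
$$\|\mathcal A_\theta^kf-E_\theta f\|_\alpha\le C\kappa^k\|f\|_\alpha.\tag{7}$$
The constants are uniform in $\theta$. Indeed, a power of $\mathcal A_\theta$ that is a contraction modulo constants remains one at nearby parameters, and $\Theta$ is compact.

*Proof of Theorem 5.* *Step 1: a nonnegative version of the gap.* The function $G_\eta$ may take negative values, but its sums along orbits of $T$ are at least $-C$. We use the Mañé–Conze–Guivarc'h construction from ergodic optimization (see Jenkinson, 2019). Define
$$u_\eta(x)=\inf_{n\ge0}\ \inf_{T^ny=x}\ \sum_{i=0}^{n-1}G_\eta(T^iy)\in[-C,0].$$
Prepending the same word to two pasts shows that $\operatorname{var}_ku_\eta\le C\alpha^k$. Also $u_\eta(Tx)\le u_\eta(x)+G_\eta(x)$. Thus
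$$H_\eta=G_\eta+u_\eta-u_\eta\circ T$$
is nonnegative, satisfies $\|H_\eta\|_\alpha\le C$, and has the same stationary means as $G_\eta$.

*Step 2: changing the parameter.* Put $\delta=\|\theta'-\theta\|$ and let $\|H\|_\alpha\le C$. Since $E_{\theta'}\mathcal A_{\theta'}f=E_{\theta'}f$, telescoping gives
$$E_{\theta'}H-E_\theta H=\sum_{k\ge0}E_{\theta'}\big[(\mathcal A_{\theta'}-\mathcal A_\theta)\mathcal A_\theta^kH\big].$$
The difference of the operators annihilates constants, and $|(\mathcal A_{\theta'}-\mathcal A_\theta)f|\le C\delta\,\mathcal A_\theta|f|$. By (7), the $k$th term is at most $C\delta\kappa^k$ in absolute value. In particular,
$$|E_{\theta'}H-E_\theta H|\le C\delta.\tag{8}$$

If $H\ge0$, the $k$th term is also bounded by $C\delta E_{\theta'}\mathcal A_\theta^{k+1}H$. Applying (8) to $\mathcal A_\theta^{k+1}H$ shows that this is at most $C\delta(E_\theta H+\delta)$. Summing the smaller of the two bounds yields
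$$|E_{\theta'}H-E_\theta H|\le\delta\,\omega(E_\theta H+\delta),\qquad\omega(u)=Cu\log(e+1/u).\tag{9}$$

*Step 3: propagation of exactness.* The ergodic theorem and equicontinuity give uniform convergence of the normalized criterion and log-likelihood. Consistency at $\theta$ therefore implies that some $\eta$ has $K(\theta,\eta)=0$ and $J(\theta,\eta)=\Phi(\theta)$. By (8), $J$ and $K$ are jointly continuous and $\Phi$ is Lipschitz. If consistency holds on a dense set, compactness supplies such an $\eta$ for every $\theta$.

Since $P_\theta$ has full support, $K(\theta,\eta)=0$ implies $\ell_\eta=\ell_\theta$. Also $K(\theta',\theta)\le C\delta^2$, because $\|\ell_{\theta'}-\ell_\theta\|_\infty\le C\delta$ and $E_{\theta'}e^{\ell_\theta-\ell_{\theta'}}=1$. By (9),
$$\Phi(\theta')\le K(\theta',\theta)+E_{\theta'}H_\eta\le\Phi(\theta)+C\delta^2+\delta\,\omega(\Phi(\theta)+\delta).$$
Along any segment, the derivative of $\Phi$ is thus at most $C\omega(\Phi)$ almost everywhere. At the exact point $\Phi=0$, so Osgood's criterion gives $\Phi\equiv0$.

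For each $\theta$, the corresponding $H_\eta$ is continuous, nonnegative and of mean zero, so it vanishes identically. The sums of $G_\eta$ then telescope and are bounded. Hence $\mathcal L_n(\eta)\ge\log p_\theta(x_1,\dots,x_n)-C$, which gives the stated bound.

Conversely, that bound puts the log-likelihood at $\hat\theta_n$ within $C$ of its maximum. Uniform convergence then gives $K(\theta,\hat\theta_n)\to0$ under every $P_\theta$. ∎

## B Illustrations of the general theory

*Proof of Proposition 1.* Let $\phi$ be the standard normal density, and write
$$v(\theta,q;x)=E_q\log p_\theta(x\mid Z)-D_{KL}(q\|\phi).$$
Taking $q=\phi$ gives $-C(1+\|x\|^2)\le m_\theta(x)\le\ell_\theta(x)\le C$. Hence $G_\theta(x)\le C(1+\|x\|^2)$.

Suppose $v(\theta,q;x)\ge v(\theta,\phi;x)$ for some $\theta$. Then $D_{KL}(q\|\phi)\le C(1+\|x\|^2)$. The entropy inequality
$$\tfrac14E_q\|Z\|^2\le D_{KL}(q\|\phi)+\log E_\phi e^{\|Z\|^2/4}$$
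gives $E_q\|Z\|^2\le C(1+\|x\|^2)$. Only such $q$ matter in the supremum defining $m$. So $m$ is a supremum of equi-Lipschitz functions of $\theta$, and is continuous.

By dominated convergence, $s_\theta$ is continuous and equals the posterior mean of $\nabla\log p_\theta(x\mid Z)$. The moment bound also applies to the posterior, so $\|s_\theta(x)\|\le C(1+\|x\|^2)$. The tail condition on $X$ now gives (A1) and (A2b). Finally, if $p_\theta(x\mid z)$ does not depend on $z$, the posterior is $\phi$. ∎

*Proof of Proposition 2(a).* We verify (C1) and (C2), and then rule out exactness.

Write $q=N(a,\Gamma\Gamma^T)$, where $\Gamma$ has positive diagonal and is lower triangular, or diagonal for the independent family. With $\xi$ standard normal, the objective is, up to a constant,
$$\sum_jE\log\Lambda\big((2y_j-1)\{w_j^T\beta+u_j^T(a+\Gamma\xi)\}\big)-\tfrac12a^T\Sigma^{-1}a-\tfrac12\operatorname{tr}(\Gamma^T\Sigma^{-1}\Gamma)+\sum_i\log\Gamma_{ii}-\tfrac12\log\det\Sigma.$$
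Since $\log\Lambda$ is concave and nonpositive, this is strongly concave in $(a,\Gamma)$ and has a unique interior maximizer.

Each expectation is a Gaussian convolution of a function of at most quadratic growth, with variance $\|\Gamma^Tu_j\|^2>0$. It is therefore analytic in all arguments, including the covariates. By the analytic implicit function theorem, $m$ is jointly analytic in $(\beta,\Sigma,W)$. Compactness of the covariate set gives (C1) for $m$.

Both links extend holomorphically and boundedly to a horizontal strip. The normal density remains integrable under small complex perturbations of $\Sigma$. Hence $p_\theta(y\mid W)$ has uniformly bounded holomorphic extensions. It is locally bounded away from zero, so (C1) holds for $\ell$.

For (C2), fix $\beta$ and let $\Sigma$ be $t$ times the identity. The heat equation gives
$$\partial_tp_\theta(y\mid W)=\tfrac12E\big[\operatorname{tr}\nabla_z^2P(y\mid W,Z)\big].$$
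This is bounded, and $p_\theta(y\mid W)$ is bounded below for $0<t\le1$. Taking $q$ to be the law of $Z$ shows that $g\to0$ as $t\to0$.

At an exact point, the posterior would be Gaussian for every $y$ and almost every $W$. Then $\log P(y\mid W,z)$ would be a polynomial in $z$. Choose a vector $e$ with every $u_j^Te\ne0$, and set $y_j=1\{u_j^Te>0\}$. The function $t\mapsto\log P(y\mid W,te)$ is strictly negative and tends to zero as $t\to\infty$. It is therefore not a polynomial. No point with $\Sigma$ positive definite is exact, and Theorem 3 applies. ∎

*Proof of Proposition 2(b).* Put $t=\sigma^2$. Writing the intercept as $\sigma$ times a standard normal variable, Proposition 1 shows that $m$ is continuous and that points with $t=0$ are exact. The heat equation shows that all derivatives of $\ell$ in $(\beta,t)$ are bounded, including at $t=0$. Thus (A1), (A2) and (B1) hold.

Given $W$, the responses $Y_1$ and $Y_2$ are independent when $t=0$ and strictly positively correlated when $t>0$. A distribution with $t>0$ therefore has no representation with $t=0$. By the last step of part (a), $\Phi>0$ whenever $t>0$. Together with the rank condition, the same observation shows that no other parameter has the distribution of $\theta_*=(\beta_*,0)$.

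At $t=0$, let $\pi_j=\Lambda(w_j^T\beta)$, $v_j=\pi_j(1-\pi_j)$ and $e_j=Y_j-\pi_j$. The scores are
$$s_\beta=\sum_jw_je_j,\qquad s_t=\sum_{j<l}e_je_l+\tfrac12\sum_j(1-2\pi_j)e_j.$$
Given $W$, the first sum in $s_t$ has positive variance and is orthogonal to all linear terms. So $I(\theta_*)$ is nonsingular. Taylor expansion for $\eta$ near $\theta_*$, and compactness for the remaining $\eta$, give (B2) on a neighborhood of $\theta_*$.

By block inversion, the $(t,\beta_k)$ entry of $I(\theta_*)^{-1}$ is a nonzero multiple of the $k$th coordinate of
$$\zeta(\beta_*)=\tfrac12\Big(E\sum_jv_jw_jw_j^T\Big)^{-1}E\sum_jv_j(1-2\pi_j)w_j.$$
The function $\zeta$ is analytic on the whole space. Since $1-2\pi_j=-\tanh(w_j^T\beta/2)$, it satisfies $\zeta(\beta)=-\beta/4+O(\|\beta\|^3)$. Each coordinate is therefore nonzero almost everywhere.

Take an interior $\beta_*$ with $\zeta_k(\beta_*)\neq0$, and let $\tau=\beta_k$. For one choice of sign, the curve in Theorem 2(b) starts at $\theta_*$ and immediately enters $\{t>0\}$, where $\Phi>0$. Applying that theorem to arbitrarily short pieces of the curve proves the claim. ∎

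*Proof of Proposition 3.* Let $X_+$ be the cluster sum, which has a positive density on $(0,\infty)$. The posterior is $\mathrm{Gamma}(p+1,\beta+X_+)$. By scale invariance, the log-normal gap is a constant $\kappa>0$. The enlarged family has gap $G_\beta=\chi(\beta+X_+)$, where
$$\chi(u)=\begin{cases}\min\{\kappa,(p+1)(u-1-\log u)\},&u<1,\\0,&u\ge1.\end{cases}$$
The function $\chi$ is Lipschitz and nonincreasing, and $\chi'<0$ on an interval $(u_0,1)$. For $\beta<1$,
$$\partial_\eta J(\beta,\eta)\big|_{\eta=\beta}=E_\beta\,\chi'(\beta+X_+)<0.$$
Thus $\beta\notin\bar\Theta(\beta)$ when $\beta$ is interior. The model is identifiable, and its score $1/\beta-(p+1)/(\beta+X_+)$ is bounded. Lemma 1(b) gives inconsistency. ∎
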